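\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem*{claim}{Statement (I)}
\newtheorem*{defi}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\J{\mathscr{J}}
\def\O{\mathcal{O}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\l{\mathfrak{l}}
\def\n{\mathfrak{u}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\bar#1{\overline{#1}}
\def\RC{\mathrm{RC}_2}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Jet schemes of the closure of induced nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Moreau and Yu on jet schemes of nilpotent orbit closures asserts that a numerical condition for reducibility is preserved by Lusztig--Spaltenstein induction. We show that it is false as stated, already for $\so_7$. We give a short proof of a corrected statement, in which the induction is birational and either the induced orbit has normal closure or the Lie algebra is classical. This recovers in full their two principal applications to classical Lie algebras. We also show that, in the classical types, the original statement fails for exactly two families of orbits.
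\end{abstract}

\maketitle

\section{Introduction}

All schemes are of finite type over $\C$, and varieties are reduced and irreducible. For a scheme $X$ and $m\ge1$, let $\J_m(X)$ be the $m$-th jet scheme of $X$ and $\pi_{X,m}\colon\J_m(X)\to X$ the projection. Let $G$ be a connected reductive group with Lie algebra $\g$. For a nilpotent orbit $\O$ of $\g$, put $\partial\O=\bar\O\setminus\O$ and
$$\delta_m(\O)=\dim\pi_{\bar\O,m}^{-1}(\partial\O)-(m+1)\dim\O\qquad(\dim\varnothing=-\infty).$$

\begin{defi}[{\cite[Def.\,3.3]{MY}}]
The orbit $\O$ {\em verifies $\RC(m)$} if $\delta_m(\O)\ge0$.
\end{defi}

This condition forces $\J_m(\bar\O)$ to be reducible, since $\J_m(\O)$ is an open subset of dimension $(m+1)\dim\O$.

Let $P=LU$ be a Levi decomposition of a parabolic subgroup, with Lie algebra $\l\oplus\n$, and let $\O_\l$ be a nilpotent orbit of $\l$. The image of the proper map
$$\mu\colon Y=G\times_P(\bar{\O_\l}+\n)\longrightarrow\g,\qquad [g,x]\longmapsto g.x,$$
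is the closure of a nilpotent orbit $\O_\g$, said to be {\em induced} from $\O_\l$, and $\dim\O_\g=\dim\O_\l+2\dim\n=\dim Y$; see \cite{LS} or \cite[Ch.\,7]{CM}. The induction is {\em birational} if $Y\to\bar{\O_\g}$ is birational. The main result of Moreau and Yu is the following assertion.

\begin{claim}[{\cite[Thm.\,2 and Thm.\,5.6]{MY}}]
For every $m\ge1$, if $\O_\l$ verifies $\RC(m)$, then so does $\O_\g$.
\end{claim}

\subsection*{Main results}
Our aim was a simpler proof of (I). No proof at full strength exists, because (I) is false.

\begin{theo}\label{t:cex}
The orbit $\O_{(5,1,1)}$ of $\so_7$ is induced from the orbit $\O_{(2,1)}$ of $\gl_3$. The latter verifies $\RC(1)$ and the former does not. In fact, $\J_1(\bar{\O_{(5,1,1)}})$ is irreducible.
\end{theo}

Here is the corrected statement. We call $\g$ {\em classical} if it is $\sl_N$, $\so_N$ or $\sp_N$.

\begin{theo}\label{t:ind}
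Let $\O_\g$ be birationally induced from $\O_\l$, and let $m\ge1$.
\begin{itemize}
\item[1)] If $\bar{\O_\g}$ is normal, then $\delta_m(\O_\g)\ge\delta_m(\O_\l)$. In particular, {\rm(I)} holds.
\item[2)] If $\g$ is classical, then {\rm(I)} holds whether or not $\bar{\O_\g}$ is normal.
\end{itemize}
\end{theo}

It suffices for the two principal applications of (I), namely \cite[Thms.\,3 and 4]{MY}, which need no additional hypothesis. Partitions are completed by zeros, and a {\em gap} of $\lambda$ is an index $i$ with $\lambda_i\ge\lambda_{i+1}+2$.

\begin{theo}\label{t:app}
The following nilpotent orbits verify $\RC(m)$ for all $m\ge1$:
\begin{itemize}
\item[1)] those of $\sl_N$ whose partition is not rectangular;
\item[2)] those of $\so_N$ or $\sp_N$ whose partition has at least two gaps.
\end{itemize}
\end{theo}

Finally, we determine how much of (I) is true in the classical types, with no birationality assumption.

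\begin{theo}\label{t:sharp}
Let $\g$ be classical. Then {\rm(I)} holds unless $\O_\g$ is one of the orbits
$$\O_{(2n-1,1,1)}\subset\so_{2n+1}\quad(n\ge3),\qquad\O_{(n,n)}\subset\sp_{2n}\quad(n\ge4\text{ even}).$$
For each of these orbits, {\rm(I)} fails with $m=1$ and a suitable $\O_\l$.
\end{theo}

So (I) is true as stated in types $\mathbf A$ and $\mathbf D$. In the exceptional types, we prove it only under the hypotheses of Theorem~\ref{t:ind},(1).

\subsection*{Earlier work}
We know of no argument for (I) other than that of \cite{MY}, and of no earlier correction. That argument reduces to a maximal Levi subalgebra, deforms along its center, and studies orbits of the jet group $\J_m(G)$. The step which fails is located in Remark~\ref{r:gap}.

We keep the deformation along the center, but we deform equations instead of jets. The proof then consists of repeated division by the deformation parameter, followed by passage to an asymptotic cone. It uses no jet groups, no reduction to maximal Levi subalgebras, and no result of \cite{MY}.

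The use of asymptotic cones for adjoint orbits is due to Borho and Kraft \cite{BK}, where birationality and normality already play the same role for $\O_\l=\{0\}$. Lemma~\ref{l:lift} is a variant of their result. Semicontinuity of the dimension of jet schemes is a standard tool; see, e.g., \cite{EI}. The links between jets, embedding dimension and normality in codimension two appear in \cite[Prop.\,3.3]{EI} and \cite[Prop.\,4.3]{IR}. The inducing orbits used for Theorem~\ref{t:app} are those chosen in \cite{MY}.

\subsection*{Organization of the paper}
Section~\ref{S:jet} contains the preliminaries. Theorems~\ref{t:cex}, \ref{t:ind} and~\ref{t:app} are proved in Sections~\ref{S:cex}, \ref{S:ind} and~\ref{S:csq}. Section~\ref{S:rem} discusses what remains open. Theorem~\ref{t:sharp} requires some computations with partitions and is proved in Appendix~\ref{app}, on which nothing else depends.

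\section{Generalities on jet schemes and cones}\label{S:jet}

Let $E$ be a vector space and $E_m=E\otimes\C[t]/(t^{m+1})$. For $f\in\C[E]$, define $f^{(j)}\in\C[E_m]$ by $f(x(t))\equiv\sum_{j=0}^mf^{(j)}t^j$ modulo $t^{m+1}$. If $X\subset E$ is a closed subscheme, then $\J_m(X)\subset E_m$ is defined by the $f^{(j)}$ with $f$ in the ideal of $X$. If $f$ is homogeneous of degree $d$, so is each $f^{(j)}$.

For a nonempty constructible subset $Z$ of a vector space, the {\em asymptotic cone} $C(Z)$ is the zero set of the top-degree parts of all polynomials vanishing on $Z$. An ideal and the ideal of its top-degree parts have the same affine Hilbert function, so
\begin{equation}\label{e:cone}
\dim C(Z)=\dim Z.
\end{equation}

The fibers of $\pi_{X,1}$ are the Zariski tangent spaces. Hence a nilpotent orbit $\O$ verifies $\RC(1)$ if and only if
\begin{equation}\label{e:T}
\dim G.x+\dim T_x\bar\O\ge2\dim\O\quad\text{for some }x\in\partial\O.
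\end{equation}
If $\g$ is simple and $\O\neq\{0\}$, then $T_0\bar\O$ is a nonzero ideal, so $T_0\bar\O=\g$. Also, jet schemes commute with products, so a product of orbits verifies $\RC(m)$ as soon as one factor does.

\begin{lemma}\label{l:all}
If $\O$ verifies $\RC(1)$, then it verifies $\RC(m)$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Take $x$ as in \eqref{e:T} and put $c=\dim G.x$. A transverse slice identifies the analytic germ $(\bar\O,x)$ with $(\C^c\times S,0)$, and $G.x$ with $\C^c\times\{0\}$. Let $d$ and $e$ be the dimension and the embedding dimension of $(S,0)$. Then \eqref{e:T} says that $e\ge2d$.

Embed $S$ in $\C^e$, where its equations have order at least $2$, and consider the jets $y_kt^k+\dots+y_mt^m$ with $y_i\in\C^e$. If $m=2k-1$, they all lie in $\J_m(S)$, giving a family of dimension $ke$. If $m=2k$, they lie in $\J_m(S)$ when $y_k$ is in the tangent cone of $S$, giving a family of dimension $d+ke$. In both cases the dimension is at least $(m+1)d$. The factor $\C^c$ adds $(m+1)c$.
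\end{proof}

\section{A counter-example}\label{S:cex}

Identify $\so_N$, for $N$ odd, with the space of alternating forms on $\C^N$. Let $R$ be the subscheme defined by the Pfaffians of size $N-1$. Its points are the elements of corank at least $3$. If $x$ has corank exactly $3$, then $T_xR$ consists of the forms whose restriction to $\ker x$ is zero. Taking orthogonals for the trace form, we get
\begin{equation}\label{e:pf}
(T_xR)^\perp=\textstyle\bigwedge^2\ker x=\{y\in\so_N\;;\;xy=0\},\quad\text{of dimension }3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:cex}]
The orbit $\O_{(2,1)}$ has dimension $4$, and the tangent space of its closure at $0$ is $\sl_3$, of dimension $8$. So it verifies $\RC(1)$. It has codimension $5$ in $\gl_3$, hence it induces the unique nilpotent orbit of codimension $5$ in $\so_7$. This is $\O=\O_{(5,1,1)}$, of dimension $16$.

Let $X$ be the subscheme of $R\subset\so_7$ defined by $\tr x^2=\tr x^4=0$. Its points are the nilpotent elements of rank at most $4$, so $X_{\rm red}=\bar\O$. If $x\in\partial\O$ has rank $4$, then $x^2\ne0$. By \eqref{e:pf}, the differential of $\tr x^2$ is then nonzero on $T_xR$, and $\dim T_xX\le21-3-1=17$. At the other points we use the trivial bound $21$. The orbits in $\partial\O$ give the following table.
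$$\begin{array}{c|ccccc}
x&(3,3,1)&(3,2,2)&(3,1^4)&(2,2,1^3)&(1^7)\\\hline
\dim G.x&14&12&10&8&0\\
\dim T_xX\le&17&17&21&21&21
\end{array}$$
Each column has sum at most $31<2\dim\O$. Since $T_x\bar\O\subset T_xX$, the orbit $\O$ does not verify $\RC(1)$. This disproves (I).

For the last assertion, we use the theorem of De Negri and Sbarra \cite[\S3]{DS} that $\J_m(R)$ is irreducible of codimension $3(m+1)$. Thus $\J_1(R)$ is irreducible of dimension $36$. As $\J_1(X)$ is cut out in it by four equations, all its components have dimension at least $32$. By the table, none of them lies over $\partial\O$. For $x\in\O$ we have $x^4\neq0$, so $x$ and $x^3$ are independent modulo the space \eqref{e:pf}. Hence $T_xX$ has dimension $16$ and equals $T_x\O$. Therefore $\J_1(\O)$ is dense in $\J_1(X)$, and so in $\J_1(\bar\O)$.
\end{proof}

\begin{rem}\label{r:gap}
This example also contradicts \cite[Cor.\,6.2]{MY}. The error is in the proof of \cite[Lem.\,5.12,(2)]{MY}. There, the zero locus of a function on the set $G_m.(\mathfrak z(\l)+X+\n_m)$, in the notation of that paper, is taken to have codimension one. But this set is only constructible, so the principal ideal theorem does not apply to it. In our example the lemma predicts dimension at least $8+24=32$ over $\partial\O$.
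\end{rem}

\section{Induced nilpotent orbits}\label{S:ind}

Put $W=\bar{\O_\l}$, and choose $z$ in the center of $\l$ whose centralizer in $\g$ is $\l$.

\begin{lemma}\label{l:lift}
Assume that the induction is birational and that $\bar{\O_\g}$ is normal. Then every nonzero homogeneous $f\in\C[\g]$ vanishing on $\O_\g$ is the top-degree part of a polynomial vanishing on $G.(z+W)$.
\end{lemma}

\begin{proof}
Consider the variety
$$\mathcal Y=G\times_P\{(s,x)\in\C\times\g\;;\;x\in sz+W+\n\}.$$
The group $\C^*$ acts on it by scaling $(s,x)$. The fibers over $G/P$ are closed cones, so a homogeneous regular function of negative degree is zero. We pull back polynomials on $\g$ by $[g,s,x]\mapsto g.x$. The variety $\mathcal Y$ is locally trivial over $G/P$ with fiber $\C\times W\times\n$, so $s$ generates the ideal sheaf of $Y=\{s=0\}$.

Since $Y\to\bar{\O_\g}$ is proper and birational with normal target, every regular function on $Y$ comes from $\bar{\O_\g}$, hence from a polynomial on $\g$. So every regular function on $\mathcal Y$ which is homogeneous of degree $k$ can be written $h+sF$, with $h\in\C[\g]$ homogeneous of degree $k$ and $F$ regular and homogeneous of degree $k-1$.

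Let $d=\deg f$. As $f$ vanishes on $Y$, it is divisible by $s$ on $\mathcal Y$. Applying the previous paragraph $d$ times, starting with $f/s$, we obtain
$$f=sh_1+s^2h_2+\dots+s^dh_d\quad\text{on }\mathcal Y,$$
with $h_i\in\C[\g]$ homogeneous of degree $d-i$. Setting $s=1$ shows that $f-h_1-\dots-h_d$ vanishes on $G.(z+W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ind},{\rm(1)}]
We may assume $\O_\l\neq\{0\}$. For $w\in W$, the operator $\ad(z+w)$ is invertible on $\g/\l$. Hence $\dim G.(z+w)=\dim L.w+2\dim\n$, and the map
$$\varphi\colon G\times_L\l\longrightarrow\g,\qquad[g,w]\longmapsto g.(z+w),$$
is \'etale along $G\times_LW$.

Let $Z\subset\g_m$ be the image under $\varphi$ of the set of $m$-jets of $G\times_LW$ based at points of $G\times_L\partial\O_\l$. An \'etale map induces a map with finite fibers on jets, and $G\times_LW$ is locally trivial over the smooth variety $G/L$, of dimension $2\dim\n$. Therefore
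$$\dim Z=\dim\pi_{W,m}^{-1}(\partial\O_\l)+2(m+1)\dim\n=\delta_m(\O_\l)+(m+1)\dim\O_\g.$$
By \eqref{e:cone}, it suffices to show that $C(Z)\subset\pi_{\bar{\O_\g},m}^{-1}(\partial\O_\g)$.

Let $f$ be a homogeneous equation of $\bar{\O_\g}$ of degree $d$, and let $F$ be the polynomial given by Lemma~\ref{l:lift}. Since $F\circ\varphi$ vanishes on $G\times_LW$, each $F^{(j)}$ vanishes on $Z$. Now $F^{(j)}$ is the sum of $f^{(j)}$ and terms of degree less than $d$. So $f^{(j)}$ vanishes on $C(Z)$, and $C(Z)\subset\J_m(\bar{\O_\g})$.

Finally, the base point $x$ of any jet in $Z$ satisfies $\operatorname{rank}(\ad x)<\dim\O_\g$. This condition is defined by homogeneous equations, so it also holds on $C(Z)$. Thus $C(Z)$ lies over $\partial\O_\g$.
\end{proof}

For the second part we use three published facts on normality. Nilpotent orbit closures in $\sl_N$ are normal \cite{KP1}. So are the closures of very even orbits of $\so_N$ \cite{So}. Any other nilpotent orbit of $\so_N$ or $\sp_N$ is an orbit of the full isometry group, and its closure is normal if it is normal along its orbits of codimension two \cite[Thm.\,9.2]{KP2}.

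\begin{proof}[Proof of Theorem \ref{t:ind},{\rm(2)}]
If $\O_\g$ verifies $\RC(1)$, we conclude by Lemma~\ref{l:all}. Otherwise, \eqref{e:T} gives $\dim T_x\bar{\O_\g}\le\dim\O_\g+1$ whenever $G.x$ has codimension two in $\bar{\O_\g}$. Near such a point, $\bar{\O_\g}$ is a hypersurface which is smooth in codimension one, so it is normal by Serre's criterion. By the above facts $\bar{\O_\g}$ is normal, and part (1) applies.
\end{proof}

\section{Consequences of Theorem \ref{t:ind}}\label{S:csq}

We recall the description of induction by partitions \cite[\S\S7.2, 7.3]{CM}. In $\gl_N$ or $\sl_N$, the orbit induced from $(\alpha^1,\dots,\alpha^j)$ has partition $\alpha^1+\dots+\alpha^j$, added part by part.

Let $G$ be $\mathrm{SO}_N$ or $\mathrm{Sp}_N$. Call a part {\em bad} if it is even in the orthogonal case, or odd in the symplectic case. The partitions of nilpotent orbits are the {\em admissible} ones, in which every bad part has even multiplicity. Every Levi subalgebra comes from the stabilizer $P$ of a flag of isotropic subspaces. It has the form $\gl_{p_1}\times\dots\times\gl_{p_j}\times\g'$, with $\g'$ orthogonal or symplectic like $\g$. For $\O_\l$ of type $(\alpha^1,\dots,\alpha^j;\nu)$, put
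$$\rho=\nu+2(\alpha^1+\dots+\alpha^j).$$
The partition of $\O_\g$ is the {\em collapse} of $\rho$, that is, the largest admissible partition dominated by $\rho$. The next lemma is well known.

\begin{lemma}\label{l:bir}
The induction is birational in each of the following cases:
\begin{itemize}
\item[1)] the stabilizer $G^e$ of $e\in\O_\g$ is connected modulo the center of $G$, as always happens in type~$\mathbf A$;
\item[2)] $\g$ is $\so_N$ or $\sp_N$, and $\rho$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
1) The variety $\mu^{-1}(\O_\g)$ is irreducible of dimension $\dim\O_\g$. So it is a single orbit $G/H$, where $H$ has finite index in $G^e$ and contains the center. Thus $H=G^e$.

2) Write $P=G\cap\tilde P$, where $\tilde P\subset\mathrm{GL}_N$ stabilizes the isotropic subspaces of the flag and their orthogonals. Then $Y$ injects into the analogous variety for $\mathrm{GL}_N$, whose induced orbit has partition $\rho$ and so contains $\O_\g$. By (1), the fibers over that orbit are single points.
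\end{proof}

\begin{proof}[Proof of Theorem \ref{t:app}]
For $1\le k<\ell$, put $\alpha=(2^k,1^{\ell-k})$. The orbit $\O_\alpha$ of $\sl_{k+\ell}$ has dimension $2k\ell$, and $(k+\ell)^2-1\ge4k\ell$. By \eqref{e:T} with $x=0$ and Lemma~\ref{l:all}, it verifies $\RC(m)$ for all $m$. By Theorem~\ref{t:ind},(2), it suffices to induce the given orbit $\O_\lambda$ birationally from a product $\O_\alpha\times\O_\nu$.

1) Let $\ell$ be the number of parts of $\lambda$, and choose $k<\ell$ with $\lambda_k>\lambda_{k+1}$. Then $\nu=\lambda-\alpha$ is a partition, and Lemma~\ref{l:bir},(1) applies.

2) Let $k<\ell$ be two gaps. Then $\nu=\lambda-2\alpha$ is an admissible partition and $\rho=\lambda$, so Lemma~\ref{l:bir},(2) applies. If $\lambda$ is very even, its two orbits are conjugate under $\mathrm O_N$, so it is enough to obtain one of them.
\end{proof}

\section{Remarks and questions}\label{S:rem}

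\begin{rem}
A weak form of {\rm(I)} holds for every birational induction, in every type: if $\O_\l$ verifies $\RC(m)$, then $\O_\g$ verifies $\RC(m')$ for some $m'$. Otherwise $\bar{\O_\g}$ would be Mather--Jacobian canonical by \cite[Prop.\,2.13]{EI}, hence normal by \cite[Prop.\,3.1]{EI}, and this contradicts Theorem~\ref{t:ind},(1).
\end{rem}

\begin{question}
Does {\rm(I)} hold in the exceptional types? The entries of \cite[App.\,C]{MY} obtained by induction are justified here only when Theorem~\ref{t:ind},(1) applies.
\end{question}

\begin{question}
Our counter-examples concern $m=1$. Do the orbits listed in Theorem~\ref{t:sharp} fail $\RC(m)$ for every $m$?
\end{question}

\appendix

\section{Arbitrary induction in types $\mathbf B$, $\mathbf C$ and $\mathbf D$}\label{app}

We prove Theorem~\ref{t:sharp}. Type $\mathbf A$ follows from Lemma~\ref{l:bir},(1) and Theorem~\ref{t:ind}. So let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$, with $\dim V=N$. Suppose that $x$ has partition $\sigma$, with $o$ odd parts and dual partition $(c_s)$. Then \cite[\S6.1]{CM}
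\begin{equation}\label{e:dim}
\dim\g^x=\frac12\Bigl(\sum_sc_s^2\mp o\Bigr)=\frac12\Bigl(\sum_i(2i-1)\sigma_i\mp o\Bigr),
\end{equation}
with the upper sign in the orthogonal case. For a space $U$ with a nondegenerate symmetric or alternating form, $\g(U)$ denotes the Lie algebra of its isometry group.

\begin{lemma}\label{l:tan}
The orbit $\O=\O_\lambda$ verifies $\RC(1)$ in each of the following cases, where $k\ge3$ is odd and $a\ge2$:
\begin{itemize}
\item[1)] both $2$ and $1$ are parts of $\lambda$;
\item[2)] $\g=\so_N$ and $\lambda=(k^a,1^b)$ with $b\ge1$, or $\g=\sp_N$ and $\lambda=(k^a,(k-1)^b)$ with $b\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(x,h,f)$ be an $\sl_2$-triple with $x\in\partial\O$, possibly zero. Let $d$ be the codimension of $G.x$ in $\bar\O$, and put $T=T_x\bar\O\cap\g^f$. Since $\g=[\g,x]\oplus\g^f$, it suffices by \eqref{e:T} to find $x$ with $\dim T\ge2d$. The space $T$ is stable under the centralizer of the triple, and it contains every $y\in\g^f$ with $x+\C y\subset\bar\O$. Let $U\subset V$ be the sum of the trivial $\sl_2$-submodules. Below, we give the orthogonal case first and the symplectic case in brackets.

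1) Let $q\ge1$ be the multiplicity of $1$ in $\lambda$. Obtain $x$ by breaking two parts $2$ [one part $2$] into parts $1$. By \eqref{e:dim}, $d=2q+2$ [$d=q+2$]. The algebra $\g(U)$ is $\so_{q+4}$ [$\sp_{q+2}$], which is simple of dimension at least $2d$. If $y$ lies in its minimal nilpotent orbit, then $x+y\in\O$. Hence $\g(U)\subset T$.

2) Put $r=b+2$. Obtain $x$ by replacing two parts $k$ with $k-1,k-1,1,1$. By \eqref{e:dim}, $d=2r$. Let $M$ be the multiplicity space of the blocks of size $k-1$. Then $\g^f$ contains
$$\g(M)\oplus\g(U)\oplus(M\otimes U),$$
where $(\g(M),\g(U))$ is $(\sp_2,\so_r)$ [$(\so_r,\sp_2)$]. This space has dimension $3+\binom r2+2r=4r+\binom{r-2}2\ge2d$. We check that each summand is spanned by a cone of elements $y$ such that the partition of $x+y$ is dominated by $\lambda$.

In $\g(M)$, take the nilpotent elements of type $(2)$ [$(2,2,1^{r-4})$]. By the Clebsch--Gordan rule, adding $y$ changes one pair [two pairs] of parts $k-1,k-1$ into $k,k-2$.

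In $\g(U)$, take the nilpotent elements of type $(3,1^{r-3})$ [$(2)$]. The required dominance follows from $(k-1,k-1,3)\le(k,k,1)$ [$(k-1,k-1,2)\le(k,k)$].

In $M\otimes U$, take $y=v\otimes u$ with $v$ and $u$ isotropic and nonzero. Adding $y$ joins a block of size $1$ to each of two dual isotropic blocks of size $k-1$, so $x+y\in\O$.
\end{proof}

\subsection*{Proof of (I) outside the two families}
Suppose that $\O_\l$ verifies $\RC(m)$ and that $\O_\g=\O_\lambda$ does not. By Lemma~\ref{l:all}, $\O_\lambda$ does not verify $\RC(1)$. By Theorem~\ref{t:ind},(2), the induction is not birational.

\smallskip\noindent{\bf Step 1.}
By Theorem~\ref{t:app}, $\lambda$ has at most one gap. So $\lambda=\kappa+((2j)^p)$ for some $j\ge0$ and $p\ge 1$, where $\kappa$ is admissible and has no gap. By Lemma~\ref{l:bir},(2), $\O_\lambda$ is birationally induced from $\{0\}\times\O_\kappa$ in a Levi subalgebra $(\gl_p)^j\times\g'$. Hence $\O_\kappa$ does not verify $\RC(1)$, and Lemma~\ref{l:tan},(1) forces $\kappa_1\le1$. Thus $\lambda$ is $(k^a,1^b)$ or $(k^a,(k-1)^b)$, with $k=2j+1$ and $a,b\ge0$.

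\smallskip\noindent{\bf Step 2.}
By Lemma~\ref{l:bir},(1), $G^e$ is disconnected modulo the center. In particular $e\neq0$, so $k\ge3$. In the full isometry group, the reductive part of the stabilizer has a factor $\mathrm{Sp}_r$ for each bad part of multiplicity $r$, and a factor $\mathrm O_r$ for each other part of multiplicity $r$ \cite[\S6.1]{CM}. This leaves the following cases:
\begin{itemize}
\item $\g=\so_N$ and $\lambda=(k^a,1^b)$, with $a,b\ge1$ and $(a,b)\ne(1,1)$;
\item $\g=\sp_N$ and $\lambda=(k^a,(k-1)^b)$, with $a,b$ even and $b\ge2$.
\end{itemize}
Lemma~\ref{l:tan},(2) excludes $a\ge2$. So $\lambda$ is $(k,1^b)$ or $((k-1)^b)$ respectively, with $b\ge2$.

\smallskip\noindent{\bf Step 3.}
Let $\nu$ and $\rho$ be attached to $\O_\l$ as in Section~\ref{S:csq}. By Lemma~\ref{l:bir},(2), $\rho\ne\lambda$. Group the bad parts of $\nu$, including the zeros in the orthogonal case, into disjoint pairs $\nu_i=\nu_{i+1}$. The bad parts of $\rho$ occupy the same positions. The collapse algorithm \cite[\S6.3]{CM} therefore replaces $(\rho_i,\rho_{i+1})$ by $(\rho_i-1,\rho_{i+1}+1)$ for each such pair with $\rho_i>\rho_{i+1}$, and changes nothing else.

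At least one pair is changed. For that pair $\lambda_{i+1}>\lambda_{i+2}$, and either $i=1$ or $\lambda_{i-1}>\lambda_i$. For the partitions left by Step 2, this forces $b=2$.

If $k=3$, then $\g$ has rank two and $[\l,\l]$ is $0$ or $\sl_2$. No orbit of such an $\l$ verifies $\RC(m)$, since all jet schemes of a nilpotent cone are irreducible \cite[Appendix]{Mu}. So $k\ge5$, and $\O_\lambda$ belongs to one of the two families. \qed

\subsection*{Failure of (I) for the two families}
The orbit $\O_{(2n-1,1,1)}$ is induced from $((n-1,1);(1))$. The orbit $\O_{(n,n)}$ is induced from $((\frac n2,\frac n2-1);(1,1))$. Both inducing orbits verify $\RC(1)$ by Theorem~\ref{t:app},(1). Let $\O$ be one of the two induced orbits, and let $x\in\partial\O$ have partition $\sigma$. By \eqref{e:T}, we must show that
$$\Delta:=\dim\g^x+\codim_\g T_x\bar\O>2\codim_\g\O.$$

\smallskip\noindent{\bf Case $\so_{2n+1}$.}
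Here $2\codim_\g\O=N+3$, and the number $\ell$ of parts of $\sigma$ is odd and at least $3$. Differentiating $\tr x^{j+1}$ shows that the odd powers $x^j$ are orthogonal to $T_x\bar\O$. Those with $j\le\sigma_1-2$ are independent modulo $\{y\;;\;xy=0\}$, and there are at least $\sigma_1/2-1$ of them. When $\ell=3$, \eqref{e:pf} supplies three more conormal vectors. By \eqref{e:dim},
$$\Delta-N\ge-1-\frac o2+\sum_{i=2}^\ell\Bigl(i-\frac32\Bigr)\sigma_i+\begin{cases}3&\text{if }\ell=3,\\0&\text{if }\ell\ge5.\end{cases}$$
If $\ell\ge5$, the right side is at least $-1-\ell/2+(\ell-1)^2/2>3$. If $\ell=3$, then $\sigma_2\ge2$, and $o=1$ when $\sigma_2=2$. So $\sigma_2\ge o$, and the right side is at least $7/2$.

\smallskip\noindent{\bf Case $\sp_{2n}$.}
Here $2\codim_\g\O=4n$. The $n$-th power map vanishes on $\bar\O$, so $T_x\bar\O$ lies in the kernel of $D\colon y\mapsto\sum_{i=0}^{n-1}x^iyx^{n-1-i}$.

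Identify $\operatorname{End}V$ with $V\otimes V$ and $\g$ with $S^2V$. The tensor product of two Jordan blocks of sizes $a,b\le n$ is $\C[u,v]/(u^a,v^b)$. On it, $D$ is multiplication by $\sum_iu^i(-v)^{n-1-i}$, and $(u+v)D=0$. For $0\le s<a+b-n$, the element $Du^s$ contains the nonzero monomial $u^{n-b+s}v^{b-1}$. These elements have distinct degrees, so they are independent. On the symmetric square of one block we use $D(uv)^s=\pm Du^{2s}$, for $0\le s<a-n/2$. Hence
$$\operatorname{rank}D|_\g\ge\frac12\sum_{i,j}\max(\sigma_i+\sigma_j-n,0)=\frac12\sum_{s=1}^nc_sc_{n+1-s}.$$
Since $\sum c_s=2n$, formula \eqref{e:dim} and the Cauchy--Schwarz inequality give
$$\Delta\ge\dim\g^x+\operatorname{rank}D|_\g\ge\frac14\sum_{s=1}^n(c_s+c_{n+1-s})^2+\frac o2\ge4n+\frac o2.$$
This suffices if $o>0$. If $o=0$, then $x$ has a nondegenerate Jordan block $V'$ of size $a$ with $2\le a\le n-2$. Complete $x|_{V'}$ to an $\sl_2$-triple $(x|_{V'},h',f')$ of $\g(V')$. Then $Df'\in\operatorname{End}V'$ has weight $2n-4>2a-2$, so it is zero. But $\tr(xf')\ne0$, so $f'\notin T_x\bar\O$. The first inequality above is therefore strict. \qed

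\end{document}
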